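\documentclass[12pt,draftclsnofoot,onecolumn,romanappendices]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{cite,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\bd}{\mathbf{d}}

\begin{document}

\title{\LARGE Wireless Coded Caching With Finite File Sizes:\\ Delivering a File Costs as Much as Naming It}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the optimal gain of coded caching when the users are many and the files are short. A transmitter holds $N$ files of $F$ bits and serves $K$ users. Each user caches a fixed fraction of the library and knows only its own request. Let $\ell=\min\{F,\log_2(NF/K)\}$. We show that, to first order, every code, with arbitrary nonlinear placement and delivery, needs the time required to send a private message of $\ell$ bits to each user that a conventional cache would fail to serve. We then present a scheme that meets this bound whenever $F\to\infty$, $F\le K^{1-\delta}$ and $NF\ge K^{1+\delta}$ for some $\delta>0$. In this regime the optimal effective gain is $(1+o(1))F/\ell$. It does not depend on the cache sizes, the file popularities or the broadcast channel. In particular, there is no worst-user loss at any SNR. For larger files we determine the optimal gain on the shared link up to a factor $K^{o(1)}$, and we show that a bounded load requires $F=\Omega(K\log N)$ for every code when $N\ge K^{1+\delta}$.
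\end{abstract}

\begin{IEEEkeywords}
Coded caching, finite file size, worst-user bottleneck, signaling overhead, effective coded caching gain.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{C}{oded} caching lets one transmission serve many users that want different content. In the setting of Maddah-Ali and Niesen~\cite{MN}, a transmitter with $N$ files of $F$ bits serves $K$ users over an error-free link, and each user stores a fraction $\gamma$ of the library. Their scheme, which we call the MN scheme, is faster than uncoded delivery by a factor $K\gamma+1$.

Two obstacles separate this gain from a wireless system. The scheme needs very long files, and its multicast messages travel at the rate of their weakest recipient. It is thus natural to ask for the largest gain that \emph{any} code can offer, for a given file size and a given channel. We answer this question in the limit of many users. We first review what is known about each obstacle.

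\subsection{File-Size Bottleneck and the Cost of Signaling the Demands}

The MN scheme splits each file into $\binom{K}{K\gamma}$ packets. Lower bounds on this subpacketization are known for particular classes of schemes. Random placement with clique-cover delivery needs a number of packets that is exponential in the gain~\cite{SJTLD}. Placement delivery arrays~\cite{YCTC} cannot combine a bounded load with $O(K)$ packets~\cite{SZG}; see~\cite{CHWW} for recent bounds at fixed subpacketization. In the other direction, a bounded load is possible with subexponentially many packets~\cite{SZG}. Shanmugam, Tulino and Dimakis~\cite{STD} obtained a load of $K^{\eta}$ files with $K$ packets, for any $\eta>0$, from the graphs of Alon, Moitra and Sudakov~\cite{AMS}. These results do not identify the optimal gain of unrestricted codes.

Finite files also bring a second cost. The decoders of~\cite{MN} are indexed by the entire demand vector, whereas a receiver knows only what it has asked for. The usual remedy is a header that lists the demands. This header is made explicit in the literature on demand privacy, where it is neglected because $F$ is taken to be large~\cite{WC,GRKDK}. When $F$ is constrained, it has to be counted, like any other protocol information~\cite{Gallager}. One might hope that a better code could cancel interference without telling the users where it comes from. We will see that no such code exists, and that for short files this signaling is the \emph{only} first-order cost.

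\subsection{Worst-User Bottleneck and Prior Work}

Under fading, the rate of a multicast message falls as its audience grows, and this can erase the gain of the MN scheme~\cite{NYK}. The closest work to ours, and our starting point, is that of Zhao, Bazco-Nogueras and Elia~\cite{ZBE}. They note that a file-size constraint leaves room for only $\Lambda$ distinct MN cache states, with $\binom{\Lambda}{\Lambda\gamma}\le F$. They then show that, with many users per state, the nominal gain $\Lambda\gamma+1$ is recovered over Rayleigh fading at every SNR.

Since $\binom{\Lambda}{\Lambda\gamma}\ge\gamma^{-\Lambda\gamma}$, this gain is at most $1+\log F/\log(1/\gamma)$. It is also specific to one placement. This leaves open how large the optimal gain is, and whether that larger gain survives unequal channels.

\subsection{Contributions and Organization}

We count everything that is transmitted, and we place no restriction on the code. The central quantity is
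\begin{equation}\label{eq:ell}
\ell\triangleq\min\Big\{F,\ \log\frac{NF}{K}\Big\}.
\end{equation}

We first present the \emph{Bundled Coded Caching} (BCC) scheme. It groups the files into bundles of almost $K$ bits, and it names only the bundle that contains each requested file. All the requested bundles are then delivered with $o(K)$ bits in total, that is, with less than one bit per user.

We then prove a matching converse. The signal received by a user must reveal about $\ell$ bits on each request that a conventional cache would miss, even though the user already knows that request. Hence every caching code contains a code for private messages.

Together these give our main result, Theorem~\ref{th:main}. If $F\to\infty$, $F\le K^{1-\delta}$ and $NF\ge K^{1+\delta}$, then the optimal effective gain is
\[
(1+o(1))\,F/\ell .
\]
This holds for unequal caches, for arbitrary popularities with a nonvanishing miss probability, and for broadcast channels whose capacity region is not known in closed form. Corollary~\ref{co:ray} evaluates the optimal delivery time under Rayleigh fading. Theorem~\ref{th:link} covers larger files on the shared link, where our bounds differ by a factor $K^{o(1)}$.

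Section~\ref{se:model} describes the model and Section~\ref{se:scheme} the scheme. Section~\ref{se:analysis} states the converse and the resulting characterizations, and Section~\ref{se:concl} concludes. The proofs are in the appendices.

\subsubsection*{Notation}
Logarithms are binary, and $[n]=\{1,\dots,n\}$. For sets of integers, $\Ec+\Uc=\{e+u:e\in\Ec,\,u\in\Uc\}$. Limits refer to $K\to\infty$, with $N$ and $F$ depending on $K$.

\section{System Model and Problem Definition}\label{se:model}

The library $W=(W_1,\dots,W_N)$ consists of independent files, each uniform on $\{0,1\}^F$. The users are divided into a fixed number $J$ of \emph{types}, and the fraction of users of type $j$ tends to $\pi_j>0$. A user of type $j$ has a fixed normalized cache size $\gamma_j\in(0,1)$. Its demand follows a distribution $p_j$ on $[N]$, which may vary with $K$. The demands $\bd=(d_1,\dots,d_K)$ are independent of each other and of $W$.

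The broadcast channel (BC) is memoryless, and all users of type $j$ have the same marginal channel law. We allow either finite alphabets, or a Gaussian channel with output $HX+\text{noise}$ and power at most $\rho$ for every codeword. In the Gaussian case the noise has unit variance. The coefficient $H$ is either constant, or i.i.d.\ in time with finite second moment and observed only by the receiver. It may be a matrix, which covers multiple antennas and block fading. The single-user capacities are then at most some $\bar C<\infty$.

A code with \emph{delivery time} $n$ consists of arbitrary functions
\begin{equation}\label{eq:code}
Z_k=\phi_k(W),\qquad X^n=\psi(W,\bd),\qquad \hat W_k=g_k(d_k,Y_k^n,Z_k),
\end{equation}
where the cache $Z_k$ of a user of type $j$ has at most $\gamma_jNF$ bits. These functions may depend on the types of all the users. The error probability is $P_e=\frac1K\sum_k\Pr\{\hat W_k\ne W_{d_k}\}$.

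\begin{remark}
In~\eqref{eq:code}, whatever user $k$ learns about the other demands comes through the channel. If $F\to\infty$ with $K$ and $N$ fixed, this does not change the rates of~\cite{MN}, because a header of $K\lceil\log N\rceil$ bits is negligible. For finite $F$ it does matter. Our converse does not apply if $\bd$ is given to all the users for free.
\end{remark}

For a distribution $p$ on $[N]$ and $s\ge0$, define
\begin{equation}\label{eq:miss}
m_p(s)\triangleq\min\Big\{\sum_i p(i)y_i:\ y\in[0,1]^N,\ \sum_i(1-y_i)\le sN\Big\}.
\end{equation}
When $sN\in[N]$, this is the miss probability of a cache that holds the $sN$ most popular files. The function $m_p$ is convex, nonincreasing and nonnegative, with $m_p(0)=1$. Therefore
\begin{equation}\label{eq:lip}
0\le m_p(s)-m_p(s')\le\frac{s'-s}{s'}\qquad(0\le s<s').
\end{equation}
We assume that $m_{p_j}(\gamma_j)\to\mu_j>0$. For uniform demands, $\mu_j=1-\gamma_j$.

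Let $\Cc$ be the private-message capacity region of the BC with $J$ receivers, one of each type. It is closed and convex, and we assume that it contains a vector with positive entries. Put
\begin{equation}\label{eq:C}
C\triangleq\max\{c:\ c\,(\pi_1\mu_1,\dots,\pi_J\mu_J)\in\Cc\}.
\end{equation}
Conventional caching stores the most popular files and sends the missed files as private messages. With an optimal channel code, this takes $(1+o(1))KF/C$ channel uses as $K,F\to\infty$. In the spirit of~\cite{ZBE}, the \emph{effective gain} of a code is its speed-up $KF/(Cn)$ over this baseline.

\section{Bundled Coded-Caching Scheme}\label{se:scheme}

We need a multicast payload that is much shorter than the header. The scheme of~\cite{STD} is not enough, since it transmits $K^{1+\eta}$ packets. We will instead use the following structure twice, once on the coefficients of a polynomial and once on its values.

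\begin{definition}
A \emph{shift design of span $P$} consists of sets $\Ec,\Uc$ of nonnegative integers with $\Ec+\Uc\subseteq\{0,\dots,P-1\}$, and of subsets $\Ac_u\subseteq\Ec$ for $u\in\Uc$. For all $e,e'\in\Ec$ and distinct $u,u'\in\Uc$, we require that
\begin{equation}\label{eq:design}
e+u=e'+u'\ \text{ and }\ e\notin\Ac_u\quad\Longrightarrow\quad e'\in\Ac_u .
\end{equation}
\end{definition}

Think of $\Ec$ as the packet indices and of $\Uc$ as the users. The transmitter shifts the file wanted by user $u$ by $u$ positions and adds up the shifted files. By~\eqref{eq:design}, a user that stores the packets $\Ac_u$ of every file can cancel everything that overlaps with its missing packets.

\begin{example}
Let $\Ec=\Uc=\{0,1\}$ and $\Ac_u=\{u\}$. If the users want $(A_0,A_1)$ and $(B_0,B_1)$, the sum is $(A_0,\,A_1+B_0,\,B_1)$. Its middle entry is the XOR of the two-user MN scheme.
\end{example}

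The next lemma is a version for integer shifts of the construction in~\cite{AMS}, which rests on Behrend's sphere argument~\cite{Behrend}.

\begin{lemma}\label{le:design}
For every $\nu\in(0,1)$ there is $\beta>0$ such that, for all large $P$, there is a shift design of span $P$ with $|\Ec|,|\Uc|\ge P^{1-\nu}$ and $|\Ac_u|\le P^{-\beta}|\Ec|$ for all $u$.
\end{lemma}
\begin{proof}
See Appendix~\ref{ap:design}.
\end{proof}

Joining two such designs through a Reed--Solomon code~\cite{RS} multiplies their numbers of users, while the length of the transmission stays that of a single design. This gives the payload code.

\begin{prop}\label{pr:payload}
Fix $\eta\in(0,1/5]$ and $\theta>0$. For all large $K$ and every integer $S\ge K^{2/3}$, there are maps $\varphi_1,\dots,\varphi_K$ from $S$ bits to at most $\theta S$ bits with the following property. For any $\Kc\subseteq[K]$ and any $S$-bit strings $(V_k)_{k\in\Kc}$, the transmitter can form a payload of fixed length at most $K^\eta S$, such that each $k\in\Kc$ recovers $V_k$ from the payload, the set $\Kc$, and the values $\varphi_k(V_{k'})$, $k'\in\Kc$.
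\end{prop}
\begin{proof}
See Appendix~\ref{ap:payload}.
\end{proof}

\subsection{Bundled Coded-Caching Design}\label{se:bcc}

Assume that $F\le K^{1-\delta}$ and $NF\ge K^{1+\delta}$. The scheme has two parameters, $0<\eta\le\min\{\delta/2,1/7\}$ and $0<\theta<\min_j\gamma_j$.

\subsubsection{Placement Phase}
Partition the library into bundles of $B=\lfloor K^{1-2\eta}/F\rfloor$ files, padding the last bundle with zeros. We have $1\le B\le N$, so there are at most $2N/B$ bundles. For large $K$, their size $S=BF$ satisfies
\begin{equation}\label{eq:S}
K^{2/3}\le\tfrac12K^{1-2\eta}\le S\le K^{1-2\eta}.
\end{equation}
Take the maps of Proposition~\ref{pr:payload} with parameters $\eta$ and $\theta/2$. User $k$ stores $\varphi_k(V)$ for every bundle $V$, which takes at most $\theta NF$ bits. If it has type $j$, it also stores the $\lfloor(\gamma_j-\theta)N\rfloor$ most popular files under $p_j$.

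\subsubsection{Delivery Phase}
Let $\Kc_j$ be the set of users of type $j$ whose requested file is not stored whole. For $k\in\Kc_j$, let $V_k$ be the bundle that contains $W_{d_k}$. The transmitter forms one message per type. Message $j$ consists of
\begin{enumerate}
\item $K$ bits that describe the set $\Kc_j$;
\item the index of $V_k$ for each $k\in\Kc_j$, in $\lceil\log(N/B)\rceil$ bits;
\item the payload of Proposition~\ref{pr:payload} for $(V_k)_{k\in\Kc_j}$.
\end{enumerate}
The $J$ messages are sent with a private-message code for the $J$-receiver BC, and every user decodes the message of its type. A user $k\in\Kc_j$ looks up $\varphi_k(V_{k'})$ for each named bundle, recovers $V_k$, and extracts its file. By~\eqref{eq:S}, message $j$ has at most
\begin{equation}\label{eq:length}
K+|\Kc_j|\Big(\log\frac{NF}{K}+2\eta\log K+2\Big)+K^{1-\eta}\quad\text{bits}.
\end{equation}

\begin{example}
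Let $N=K^2$ and $F=\sqrt K$. A missed request costs $\sqrt K$ bits under conventional caching, and the index of the file alone has $2\log K$ bits. As $\eta\to0$, the BCC scheme delivers the whole file for about $\frac32\log K$ bits.
\end{example}

\section{Delivery Time Analysis}\label{se:analysis}

We begin with a non-asymptotic bound for one user. We then show that the BCC scheme is optimal, evaluate the result under Rayleigh fading, and finally consider larger files.

\subsection{Every Code Must Name the Demands}

Let $\kappa_F\triangleq(2+2\log(1+F))/F$, which tends to $0$ as $F\to\infty$.

\begin{lemma}\label{le:name}
Let $Z$ be a function of $W$ with $H(Z)\le\gamma NF$, and let $d\sim p$ be independent of $W$. Let $Y$ be an observation with $I(W;Y)\le b$, where $b>0$, and let $g$ be a decoder with $\Pr\{g(d,Y,Z)\ne W_d\}=\epsilon$. If $\alpha\in(0,1)$, $0<t\le F$ and $2^t\le\alpha^2NF/b$, then
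\begin{equation}\label{eq:name}
I(d;Y\mid W)\ \ge\ t\,\big(m_p(\gamma+3\alpha+\kappa_F)-\epsilon\big)-1 .
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{ap:name}.
\end{proof}

The reason is as follows. If $Y$ says little about $d$, then the same $Y$ would have served many other requests of this user. A small collection of such signals then serves almost every request, and together with the cache it describes the library in too few bits. The proof combines the repeated transmissions of the cut-set bound of~\cite{MN} with a compression argument of the kind used for algorithms with advice~\cite{Yao,GT}.

\subsection{Optimal Delivery Time and Effective Gain}

\begin{theorem}\label{th:main}
Let $\ell$ and $C$ be as in~\eqref{eq:ell} and~\eqref{eq:C}.
\begin{enumerate}
\item[(i)] If $\ell\to\infty$, then every sequence of codes with $P_e\to0$ has $n\ge(1-o(1))K\ell/C$.
\item[(ii)] If $F\to\infty$, $F\le K^{1-\delta}$ and $NF\ge K^{1+\delta}$ for a fixed $\delta>0$, then there are codes with $P_e\to0$ and $n\le(1+o(1))K\ell/C$.
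\end{enumerate}
Under the conditions of (ii), the optimal effective gain is therefore
\begin{equation}\label{eq:gain}
(1+o(1))\max\Big\{1,\ \frac{F}{\log(NF/K)}\Big\}.
\end{equation}
\end{theorem}
\begin{proof}
See Appendix~\ref{ap:main}.
\end{proof}

\begin{remark}
Expression~\eqref{eq:gain} has a sharp threshold. For $F\le\log(NF/K)$, no code improves on conventional caching to first order. Beyond this point the optimal delivery time grows only logarithmically with $F$. When $N$ and $F$ are powers of $K$, the optimal gain is of order $F/\log F$, whereas the MN placement with shared caches gives order $\log F$.
\end{remark}

\begin{remark}
The channel, the cache sizes and the popularities enter the delivery time only through $C$, exactly as they do for unicast delivery. Weak users thus cause no loss in the effective gain.
\end{remark}

\subsection{Delivery Time Over Rayleigh Fading}

Suppose that all the users have the same cache size and popularity, with limiting miss probability $\mu$. Consider a single transmit antenna, and let $|H|^2$ be exponential with mean $1$.

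\begin{coro}\label{co:ray}
Under the conditions of Theorem~\ref{th:main}(ii), and for every SNR $\rho>0$, the optimal delivery time is $(1+o(1))\mu K\ell/R$ in the following two settings.
\begin{enumerate}
\item[(a)] The fading is i.i.d.\ over blocks of fixed length and is known only to the receivers. Here $R=\E\{\log(1+\rho|H|^2)\}$.
\item[(b)] The fading is constant during the entire delivery and is revealed to everyone after placement. The power gains of the users are i.i.d.\ with the law of $|H|^2$ given $|H|^2\ge g_0$, for a coverage threshold $g_0>0$. Here the claim holds for almost every sequence of gains, and $R$ is the unique positive solution of
\begin{equation}\label{eq:qs}
\int_0^1\frac{R\,2^{Rx}\ln2}{g_0-\ln(1-x)}\,\mathrm dx=\rho .
\end{equation}
\end{enumerate}
\end{coro}
\begin{proof}
See Appendix~\ref{ap:ray}.
\end{proof}

The threshold in (b) is needed for unicast delivery as well, since the integral diverges at $g_0=0$.

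\subsection{Larger Files on the Shared Link}

Consider the error-free binary link, with one type, cache size $\gamma$ and uniform demands. Let $n^\star$ be the smallest delivery time of a code with $P_e\le(1-\gamma)/4$.

\begin{theorem}\label{th:link}
For all $\gamma\in(0,1)$ and $\delta>0$ there are $c>0$ and $F_0$ with the following property. For every $\eta>0$ and all large $K$, if $N\ge K^{1+\delta}$ and $F\ge F_0$, then
\begin{equation}\label{eq:link}
c\big(F+K\min\{F,\log N\}\big)\ \le\ n^\star\ \le\ K^\eta F+2K\min\{F,\log N\}.
\end{equation}
The upper bound is attained without error for every demand vector.
\end{theorem}
\begin{proof}
See Appendix~\ref{ap:link}.
\end{proof}

Both bounds therefore hold for worst-case demands too. Up to a factor $K^{o(1)}$, the optimal gain is $\min\{K,\max\{1,F/\log N\}\}$.

\begin{coro}\label{co:size}
In the setting of Theorem~\ref{th:link}, a code with load $n/F\le R<cK$ must have $F\ge(c/R)\,K\log N$. On the other hand, files of $\lceil K\log N\rceil$ bits allow a load of $K^{o(1)}$.
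\end{coro}
\begin{proof}
The lower bound gives $RF\ge cK\min\{F,\log N\}$. Since $R<cK$, the minimum must be $\log N$. The second claim follows from the upper bound, as $\eta$ is arbitrary.
\end{proof}

This complements the impossibility result of~\cite{SZG}. That result ignores signaling but is restricted to placement delivery arrays, whereas Corollary~\ref{co:size} counts signaling and holds for all codes.

\section{Conclusions}\label{se:concl}

With many users and short files, the best that caching can do is to replace each missed file by a private message of $\min\{F,\log(NF/K)\}$ bits. This determines the optimal delivery time among all codes. The resulting gain is limited by the file size and is unaffected by the worst user.

The results have three limitations. The exact constant is established only for $F\le K^{1-\delta}$ and $NF\ge K^{1+\delta}$. We have not shown that $F=O(K\log N)$ allows a load that is bounded, as opposed to $K^{o(1)}$. Finally, like the scheme of~\cite{STD}, our construction approaches its limit only for very large $K$.

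\appendices

\section{Proofs for Section~\ref{se:scheme}}

\subsection{Proof of Lemma~\ref{le:design}}\label{ap:design}

Fix an integer $Q$ with $Q/6\ge(2Q)^{1-\nu/2}$. Let $r=\lfloor\log P/\log(2Q)\rfloor$ and $\Ec=\{0,\dots,Q-1\}^r$. We first build the design in $\mathbb Z^r$.

The squared norm takes at most $rQ^2$ values on $\Ec$. Hence some sphere centered at the origin contains at least $Q^r/(rQ^2)$ points of $\Ec$. The number of $z\in\mathbb Z^r$ with $\|z\|^2<r$ is at most
\[
\sum_{z\in\mathbb Z^r}\exp(r-\|z\|^2)=\Big(\sum_{i\in\mathbb Z}\exp(1-i^2)\Big)^r\le5^r .
\]
A greedy choice on that sphere gives a set $\Uc\subseteq\Ec$ whose points are at squared distance at least $r$ from each other. For large $P$,
\[
|\Ec|\ge|\Uc|\ge\frac{Q^r}{rQ^2\,5^r}\ge\Big(\frac Q6\Big)^r\ge\Big(\frac P{2Q}\Big)^{1-\nu/2}\ge P^{1-\nu}.
\]

For $u\in\Uc$, let $\tau_u$ be the mean of $\langle e,u\rangle$ over a uniform $e\in\Ec$, and set
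\[
\Ac_u=\{e\in\Ec:\ |\langle e,u\rangle-\tau_u|\ge r/4\}.
\]
The inner product is a sum of $r$ independent terms in $[0,Q^2]$. Hoeffding's inequality gives $|\Ac_u|/|\Ec|\le2\exp(-r/(8Q^4))$. For large $P$ this is at most $P^{-\beta}$, with $\beta=1/(16Q^4\ln(2Q))$.

Suppose that $e+u=e'+u'$ with $u\ne u'$. Since $\|u\|=\|u'\|$,
\[
\langle e',u\rangle-\langle e,u\rangle=\langle u-u',u\rangle=\tfrac12\|u-u'\|^2\ge r/2 .
\]
So $e$ and $e'$ cannot both lie outside $\Ac_u$, which is~\eqref{eq:design}.

Finally, read each vector as the digits of an integer in base $2Q$. No carry occurs in a sum $e+u$. Thus two such sums agree as integers exactly when they agree as vectors, and all of them are smaller than $(2Q)^r\le P$. \qed

\subsection{Proof of Proposition~\ref{pr:payload}}\label{ap:payload}

\emph{Parameters.} Let $\nu=\eta/2\le1/10$ and $P=\lceil K^{1/(2-3\nu)}\rceil$, so that $P\le K^{0.6}$ for large $K$. Take a design $(\Ec,\Uc,\{\Ac_u\})$ of span $P$ from Lemma~\ref{le:design} with parameter $\nu$. We may assume that its exponent satisfies $\beta\le\nu$. Put $P'=|\Ec|$, so that $P^{1-\nu}\le P'\le P$.

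Take a second design $(\Ec',\Uc',\{\Ac'_v\})$ of span $P'$, with parameter $\beta/2$ and exponent $\beta'$. Then
\[
|\Ec'|,\,|\Uc'|\ \ge\ (P')^{1-\beta/2}\ \ge\ P^{1-2\nu},\qquad |\Uc|\,|\Uc'|\ge P^{2-3\nu}\ge K .
\]
We can therefore give the users distinct labels $(u,v)\in\Uc\times\Uc'$. Let $s=\lceil\log P\rceil$, and choose distinct points $\omega_e$, $e\in\Ec$, in the field with $2^s$ elements.

\emph{One block.} We first treat strings of $s|\Ec'|$ bits. Such a string is a polynomial $f(z)=\sum_{e\in\Ec'}f_ez^e$ over this field. The map of user $(u,v)$ outputs
\begin{equation}\label{eq:stored}
\big(f(\omega_e)\big)_{e\in\Ac_u}\qquad\text{and}\qquad\big(f_e\big)_{e\in\Ac'_v}.
\end{equation}
Let $f^{u,v}$ be the polynomial wanted by user $(u,v)$. Set $f^{u,v}=0$ if the label is unused or its user is not in $\Kc$. For $u\in\Uc$, define
\[
h_u(z)=\sum_{v\in\Uc'}z^vf^{u,v}(z),
\]
which has degree less than $P'$. The payload consists of the $P$ symbols
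\[
X_i=\sum_{e\in\Ec,\ u\in\Uc:\ e+u=i}h_u(\omega_e),\qquad 0\le i<P .
\]

User $(u,v)$ knows~\eqref{eq:stored} for every $f^{u',v'}$. It can thus compute $h_{u'}(\omega_{e'})$ for all $u'\in\Uc$ and $e'\in\Ac_u$. Let $e\in\Ec\setminus\Ac_u$. By~\eqref{eq:design}, the symbol $X_{e+u}$ is $h_u(\omega_e)$ plus terms of this known form. The user therefore obtains $h_u$ at all $P'$ points $\omega_e$, and it recovers $h_u$ by interpolation.

Now let $e\in\Ec'\setminus\Ac'_v$. By~\eqref{eq:design} for the second design, the coefficient of $z^{e+v}$ in $h_u$ is $f^{u,v}_e$ plus coefficients $f^{u,v'}_{e'}$ with $e'\in\Ac'_v$. The latter are known, so the user obtains $f^{u,v}_e$. The remaining coefficients of $f^{u,v}$ are part of~\eqref{eq:stored}.

\emph{Lengths.} For large $K$ we have $s|\Ec'|\le sP\le K^{2/3}\le S$. Pad an $S$-bit string to a whole number of blocks, which takes at most $2S$ bits, and treat each block as above. The payload has at most
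\[
2S\,P/|\Ec'|\le2SP^{2\nu}\le2SK^{0.6\eta}\le K^\eta S
\]
bits. Since $|\Ac_u|\le P^{-\beta}P'\le(P')^{1-\beta}$, the output of each map has at most
\[
2S\,\frac{|\Ac_u|+|\Ac'_v|}{|\Ec'|}\le2S\big((P')^{-\beta/2}+(P')^{-\beta'}\big)\le\theta S
\]
bits when $K$ is large. \qed

\section{Proof of Lemma~\ref{le:name}}\label{ap:name}

For a library realization $w$ and an index $i$, define
\[
q_i(w)=\Pr\{g(i,Y,Z)=w_i\mid W=w\},\qquad \iota_i(w)=\min\Big\{t,\ \log\frac1{q_i(w)}\Big\}.
\]
Here $Y$ is generated under the random demand $d$, and the decoder is then run with the index $i$. Put $y_i=\E\{\iota_i(W)\}/t\in[0,1]$.

\subsection{From the Numbers $y_i$ to Mutual Information}

Fix $w$ and an index $i$ with $p(i)>0$. Let $\epsilon_i(w)$ be the error probability given $W=w$ and $d=i$. The event $\{g(i,Y,Z)=w_i\}$ has probability $1-\epsilon_i(w)$ under $P_{Y|W=w,d=i}$ and probability $q_i(w)$ under $P_{Y|W=w}$. Data processing for relative entropy gives
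\[
D\big(P_{Y|W=w,d=i}\,\|\,P_{Y|W=w}\big)\ge(1-\epsilon_i(w))\,\iota_i(w)-1\ge\iota_i(w)-t\,\epsilon_i(w)-1 .
\]
Since $d$ is independent of $W$, averaging over $w$ and $i$ yields
\begin{equation}\label{eq:step1}
I(d;Y\mid W)\ge t\Big(\sum_ip(i)y_i-\epsilon\Big)-1 .
\end{equation}

\subsection{Compressing the Library}

Let $L=\lfloor\alpha NF/b\rfloor$. By assumption $\alpha NF/b\ge2^t/\alpha>1$, so $L\ge2^t/(2\alpha)$. Given $W$, draw $Y^{(1)},Y^{(2)},\dots$ independently from $P_{Y|W}$. Conditional independence implies that $I(W;Y^{(1)},\dots,Y^{(L)})\le Lb\le\alpha NF$. Hence
\begin{equation}\label{eq:resid}
H(W\mid Z,Y^{(1)},\dots,Y^{(L)})\ge(1-\gamma-\alpha)NF .
\end{equation}

Let $T_i$ be the first index $T$ with $g(i,Y^{(T)},Z)=W_i$. Given $W=w$ with $q_i(w)>0$, it is geometric with mean $1/q_i(w)$. We describe the files one after another.
\begin{itemize}
\item If $\iota_i(W)<t$ and $T_i\le L$, write the bit $1$ followed by $T_i$ in the Elias delta code~\cite{Elias}. This prefix code uses at most $\log T_i+2\log(1+\log T_i)+1$ bits.
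\item Otherwise, write the bit $0$ followed by $W_i$.
\end{itemize}
The description is prefix-free, and it determines $W$ given $Z,Y^{(1)},\dots,Y^{(L)}$. Its expected length is therefore at least the entropy in~\eqref{eq:resid}.

Fix $w$, and suppose first that $\iota_i(w)<t$. Markov's inequality gives $\Pr\{T_i>L\mid W=w\}\le2^t/L\le2\alpha$. By Jensen's inequality, the conditional expected length for file $i$ is at most
\[
2+\iota_i(w)+2\log(1+\iota_i(w))+2\alpha F\ \le\ F\Big(\frac{\iota_i(w)}t+\kappa_F+2\alpha\Big),
\]
where we used $\iota_i(w)\le t\le F$. If instead $\iota_i(w)=t$, the length is $F+1$, which is also bounded by the right-hand side.

Sum over $i$, average over $w$, and compare with~\eqref{eq:resid}. This gives
\[
(1-\gamma-\alpha)N\le\sum_iy_i+(\kappa_F+2\alpha)N ,
\]
that is, $\sum_i(1-y_i)\le(\gamma+3\alpha+\kappa_F)N$. By~\eqref{eq:miss}, we get $\sum_ip(i)y_i\ge m_p(\gamma+3\alpha+\kappa_F)$. Substituting in~\eqref{eq:step1} proves~\eqref{eq:name}. \qed

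\section{Proof of Theorem~\ref{th:main}}\label{ap:main}

\subsection{Converse}

It suffices to consider those $K$ for which $n\le K\ell/C$. For each of them and every user,
\[
I(W;Y_k^n)\le I(X^n;Y_k^n)\le n\bar C\le b\triangleq K\ell\,\bar C/C .
\]
Fix a small $\alpha>0$ and put
\[
t=\ell-\log\frac{\ell\,\bar C}{\alpha^2C}=(1-o(1))\,\ell .
\]
For large $K$ we have $0<t\le\ell\le F$. Since $2^\ell\le NF/K$, we also have $2^t\le\alpha^2NF/b$. Lemma~\ref{le:name} and~\eqref{eq:lip} show that a user $k$ of type $j$, with error probability $\epsilon_k$, satisfies
\begin{equation}\label{eq:peruser}
I(d_k;Y_k^n\mid W)\ge t\Big(m_{p_j}(\gamma_j)-\frac{3\alpha+\kappa_F}{\gamma_j}-\epsilon_k\Big)-1 .
\end{equation}

Let $\bd_j$ be the vector of demands of the users of type $j$, and let $\tilde Y_j^n$ be the output of one such user. For every $k$ of type $j$, the triples $(W,\bd,Y_k^n)$ and $(W,\bd,\tilde Y_j^n)$ have the same law. The demands are independent given $W$, so
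\[
I(\bd_j;\tilde Y_j^n\mid W)\ge\sum_{k\text{ of type }j}I(d_k;Y_k^n\mid W).
\]
Now use~\eqref{eq:peruser}, together with $\sum_k\epsilon_k=o(K)$ and $\kappa_F\to0$. With $c_0=\max_j3/(\gamma_j\mu_j)$, we obtain
\begin{equation}\label{eq:pertype}
I(\bd_j;\tilde Y_j^n\mid W)\ge(1-c_0\alpha-o(1))\,\pi_j\mu_jK\ell\qquad(j\in[J]).
\end{equation}

Fix $W=w$ and use the map $\psi(w,\cdot)$ as an inner code over many blocks. Its $J$ inputs $\bd_1,\dots,\bd_J$ are independent and have finite alphabets. Draw an independent random codebook for each input, and let receiver $j$ treat the other inputs as noise. The point-to-point coding theorem then shows that
\[
\frac1n\big(I(\bd_j;\tilde Y_j^n\mid W=w)\big)_{j\in[J]}\in\Cc .
\]
The power constraint, if present, holds for every codeword. By convexity, the average of these vectors over $w$ lies in $\Cc$, and so does every smaller nonnegative vector. From~\eqref{eq:pertype} and~\eqref{eq:C} we conclude that $nC\ge(1-c_0\alpha-o(1))K\ell$. Letting $\alpha\to0$ proves (i).

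\subsection{Achievability}

Fix $\zeta>0$. The assumptions imply that $\ell\to\infty$ and $N\ge K^{2\delta}\to\infty$. Use the placement of Section~\ref{se:bcc}. By~\eqref{eq:lip}, a user of type $j$ belongs to $\Kc_j$ with probability at most $\mu_j+\theta/\gamma_j+o(1)$. These events are independent across users. Hence, with probability tending to one,
\[
|\Kc_j|\le\pi_jK(\mu_j+2\theta/\gamma_j)\qquad\text{for all }j .
\]

If $\ell=F$, let message $j$ consist of the $K$ bits that describe $\Kc_j$, followed by the missed files. It has $K+|\Kc_j|\ell$ bits. Otherwise $\ell=\log(NF/K)\ge\delta\log K$, and we use the BCC delivery. By~\eqref{eq:length}, message $j$ then has at most $|\Kc_j|\ell(1+2\eta/\delta)+4K$ bits.

Choose $\theta$ and $\eta$ small enough in terms of $\zeta$. In both cases, with probability tending to one, each message $j$ has at most $\lfloor(1+\zeta)\pi_j\mu_jK\ell\rfloor$ bits. Pad it to this length, and declare an error if it is longer.

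Take $n=\lceil(1+2\zeta)K\ell/C\rceil$. The rate vector is at most $\frac{1+\zeta}{1+2\zeta}\,C\,(\pi_j\mu_j)_{j\in[J]}$, which is strictly smaller than a point of $\Cc$ in every coordinate. So there are channel codes at these rates whose error probability vanishes for independent uniform messages.

Our messages become independent and uniform if we add an independent uniform string to each of them. By averaging, some fixed choice of these strings also gives a vanishing error probability, and we make that choice part of the code. A user that decodes the message of its type recovers its file. Thus $P_e\to0$. Letting $\zeta$ tend to zero slowly with $K$ proves (ii). \qed

\section{Proofs of Corollary~\ref{co:ray} and Theorem~\ref{th:link}}

\subsection{Proof of Corollary~\ref{co:ray}}\label{ap:ray}

In (a) there is one type. Its capacity per channel use is $R=\E\{\log(1+\rho|H|^2)\}$, so Theorem~\ref{th:main} applies with $C=R/\mu$.

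For (b) we use the capacity region of the Gaussian BC~\cite{Bergmans}. With power gains $a_1\le\dots\le a_{J'}$, a common rate $R/J$ for each of the $J'$ receivers lies in this region if and only if
\begin{equation}\label{eq:bergmans}
\sum_{j=1}^{J'}\frac{2^{jR/J}-2^{(j-1)R/J}}{a_j}\le\rho .
\end{equation}
The gains of the users have quantile function $G(x)=g_0-\ln(1-x)$. Fix $J\ge2$, and assign type $j$ to the users whose gain lies in $[G(\frac{j-1}J),G(\frac jJ))$. Almost surely, the fraction of users of each type tends to $1/J$.

For achievability, each user of type $j$ removes the phase of its channel, and it adds noise to reduce its gain to $a_j=G(\frac{j-1}J)$. The placement is unaffected by the types, because the cache size and the popularity are common. Theorem~\ref{th:main}(ii) gives delivery time $(1+o(1))\mu K\ell/R_J^-$, where $R_J^-$ attains equality in~\eqref{eq:bergmans} with $J'=J$.

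For the converse, discard the users of type $J$. Fix their demands at values that do not increase the average error probability of the other users. Raise the gain of each remaining type to $a_j=G(\frac jJ)$, which can only help. Theorem~\ref{th:main}(i) applies to the remaining $(1-1/J+o(1))K$ users, for whom $\ell$ changes by $O(1)$ and $C=(1-1/J)R_J^+/\mu$. Here $R_J^+$ attains equality in~\eqref{eq:bergmans} with $J'=J-1$. Hence $n\ge(1-o(1))\mu K\ell/R_J^+$.

The function $1/G$ decreases from $1/g_0$ to $0$. Therefore both versions of the sum in~\eqref{eq:bergmans} differ from the integral in~\eqref{eq:qs} by at most $R\,2^R\ln2/(Jg_0)$. That integral is continuous and strictly increasing in $R$, from $0$ to $\infty$. So $R_J^-$ and $R_J^+$ both tend to the solution of~\eqref{eq:qs} as $J\to\infty$. \qed

\subsection{Proof of Theorem~\ref{th:link}}\label{ap:link}

\emph{Lower bound.} Some user $k$ has error probability at most $(1-\gamma)/4$. Fano's inequality gives
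\[
(1-\gamma)F\le\frac1N H(W\mid Z_k)\le H(W_{d_k}\mid Z_k,d_k)\le n+\frac{1-\gamma}4F+1 .
\]
Hence $n\ge(1-\gamma)F/2$ if $F_0$ is large.

It remains to show that $n$ is at least a constant multiple of $K\min\{F,\log N\}$. We may assume that $n\le b\triangleq K\log N$. Let
\[
\alpha=\frac{1-\gamma}{24},\qquad a=\frac{\delta}{2+2\delta},\qquad t=a\min\{F,\log N\},
\]
and take $F_0$ so large that $\kappa_F\le(1-\gamma)/8$ for all $F\ge F_0$. Since $N/K\ge N^{2a}$, for large $K$ we have
\[
\alpha^2NF/b\ge\alpha^2N^{2a}/\log N\ge N^a\ge2^t .
\]
So Lemma~\ref{le:name} applies to every user, with $Y=X^n$ and $m_p(s)=1-s$. By the independence of the demands,
\[
n\ge I(\bd;X^n\mid W)\ge\sum_kI(d_k;X^n\mid W)\ge K\Big(\frac{1-\gamma}2\,t-1\Big)\ge\frac{1-\gamma}4\,Kt
\]
when $F_0$ and $K$ are large. Averaging the two bounds on $n$ proves the left side of~\eqref{eq:link}.

\emph{Upper bound.} We may assume that $\eta\le1/5$. If $F\le\log N$, send the $K$ requested files. Otherwise, form bundles of $B=\lceil K^{2/3}/F\rceil\le N$ files, so that $K^{2/3}\le S=BF\le K^{2/3}+F$. There are at most $2N/B$ bundles, so the maps of Proposition~\ref{pr:payload} with $\theta=\gamma/2$ respect the cache size. Send the index of the bundle of each user, followed by the payload. For large $K$ this takes at most
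\[
K\lceil\log N\rceil+K^\eta(F+K^{2/3})\le K^\eta F+2K\log N
\]
bits, and every user decodes correctly. \qed

\end{document}
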